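\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},ref=(\alph*),leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\unif}{\mathrm{u}}
\DeclareMathOperator{\Tr}{Tr}
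\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[The separable ball, local measurements and contrast]{How large the separable ball is:\\
dimension-free constants for local measurements\\ via Michelson contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian operator that is close enough to the identity of an $m$-partite quantum system is fully
separable. We ask how close it has to be in the Hilbert--Schmidt norm. The radius is $1$ for two
parties and of order $(2/3)^{m/2}$ for $m$ qubits. For local dimension $d\ge3$ its exponential rate
was not known: the lower bound of Gurvits and Barnum is of order $(2-1/d)^{-m/2}$. We prove that the
radius lies between $\frac32(2/3)^{m/2}$ and $2(2/3)^{m/2}$ for all local dimensions. The lower bound
holds in an operational form: measuring the parties one after another, with one-way classical
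communication, detects every Hermitian $X$ with bias at least $(2/3)^{(m-2)/2}\|X\|_2$. For two parties
this gives the optimal constant $1$, where Matthews, Wehner and Winter had $1/\sqrt{153}$. The proof
attaches a density to each party. The party costs at most a factor $(3-\delta^2)/2$ in the squared
norm, where $\delta$ is a Michelson contrast of that density, and the worst case occurs in a
$2\times2$ corner. For the uniform local measurement, which needs no communication, we find the best
dimension-free constant exactly: it is $(\ln2)^m$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question}
Let $\cH=\C^{d_1}\otimes\dots\otimes\C^{d_m}$, where all $d_j\ge2$, and put $\bd=(d_1,\dots,d_m)$ and
$D=d_1\cdots d_m$. An operator on $\cH$ is (fully) \emph{separable} if it is a sum of tensor products
of positive operators. \.Zyczkowski, Horodecki, Sanpera and Lewenstein~\cite{ZHSL} observed that the
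identity is an interior point of the separable cone. The \emph{radius of the separable ball},
\[
r(\bd)=\max\{t\ge0:\ 1+Y\text{ is separable whenever }Y=Y^*,\ \|Y\|_2\le t\},
\]
says how mixed an entangled state can be: every state of purity at most $1/(D-r^2)$ is separable, and
no larger purity bound has this property. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Gurvits and Barnum proved that $r=1$ for two parties~\cite{GB02}. For $m$ parties of dimension $d$
they obtained~\cite{GB05}
\begin{equation}\label{eq:gb}
r\ \ge\ \Bigl(\frac{d^m}{(2d-1)^{m-2}(d^2-1)+1}\Bigr)^{1/2},
\end{equation}
which is of order $(2-1/d)^{-m/2}$. For qubits this is the right order, $(2/3)^{m/2}$, by the work of
Aubrun and Szarek~\cite{AS06} and of Hildebrand~\cite{Hi07}. For $d\ge3$, however, \eqref{eq:gb} is
exponentially smaller than the known upper bounds, and its base tends to $2^{-1/2}$ as $d\to\infty$.
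Does the ball really shrink faster when the parties are larger, and what is the rate? We show that
the rate does not depend on the local dimensions at all.

\subsection{Local norms and contrast}
The ball is closely tied to the power of local measurements. A measurement is a finite family
$M=(M_k)$ of positive operators with sum $1$. It assigns to a Hermitian $X$ the \emph{bias}
$\sum_k|\Tr M_kX|$. If $X=p\rho-(1-p)\rho'$, the best guess between the states $\rho$ and $\rho'$ based on
the outcome is right with probability $\frac12(1+\text{bias})$. Taking the supremum of the bias over a
class of measurements gives a norm~\cite{MWW}, and
\[
\|X\|_\to\le\|X\|_\LOCC\le\|X\|_\sep\le\|X\|_1 .
\]
The first norm refers to \emph{sequential} measurements, in which the parties measure in the order
$1,\dots,m$ and each may use the earlier outcomes. The second allows all local operations with
classical communication, and the third all measurements with separable elements. We write
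$c_\to(\bd)$, $c_\LOCC(\bd)$ and $c_\sep(\bd)$ for the best constants $c$ in $\|X\|\ge c\,\|X\|_2$. By duality
$c_\sep\le r$, so a good protocol produces a large ball.

Our method resembles the scheme by which Abed, Nikolaeva and Novikov~\cite{ANN} found the sharp
constants in characterisations of traces. They bound a constant, independently of the dimension, by a
function of the Michelson contrast
\[
\frac{\lambda_{\max}-\lambda_{\min}}{\lambda_{\max}+\lambda_{\min}}
\]
of a density. They reduce extremal problems to operators with two eigenvalues, and they match the
bound by a $2\times2$ example placed in a corner of the algebra. In our problem no density is given in
advance, but convex duality supplies one: the best measurement of a party is governed by a positive
operator $\sigma$ on that party (Lemma~\ref{lem:density}). Let $p$ be the largest eigenvalue of $\sigma$
and $q$ the sum of the others, and put
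\begin{equation}\label{eq:delta}
\delta(\sigma)=\frac{\max\{p-q,0\}}{p+q}.
\end{equation}
On $\C^2$ this is the Michelson contrast of $\sigma$. In general it is obtained by lumping the spectrum
into two levels. Measuring the party reduces the squared Hilbert--Schmidt norm by a factor of at most
\[
\frac{3-\delta(\sigma)^2}{2}\le\frac32,
\]
and for every value of $\delta$ this factor is attained in a $2\times2$ corner
(Proposition~\ref{prop:hilbert}).

\subsection{The radius of the ball}

\begin{thmA}
For all $m\ge2$ and all local dimensions $d_1,\dots,d_m\ge2$,
\[
\frac32\Bigl(\frac23\Bigr)^{m/2}\le r(\bd)<2\Bigl(\frac23\Bigr)^{m/2}.
\]
Adding a party of any dimension multiplies $r$ by at least $\sqrt{2/3}$. In particular, if all
$d_j=d$, then $(3/2)^{m/2}r(\bd)$ is nondecreasing in $m$ and converges to a limit in $[\frac32,2]$.
\end{thmA}

Thus the radius is determined within the factor $4/3$, uniformly in the number and in the size of
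the parties. Among the operators of trace one on $m$ parties of dimension $d$, the largest separable
ball about the maximally mixed state has radius of order $(3d^2/2)^{-m/2}$
(Remark~\ref{rem:states}). The previous lower bound was of order $(d(2d-1))^{-m/2}$.

\subsection{Sequential measurements}
The lower bound in Theorem~A comes from the smallest of the three classes of measurements.

\begin{thmB}
Let $m\ge2$. Every Hermitian $X$ on $\cH$ satisfies
\[
\|X\|_\to\ge\Bigl(\frac23\Bigr)^{(m-2)/2}\|X\|_2 .
\]
For $m=2$ the constant $1$ is optimal. For every $m$ and all local dimensions,
\[
\frac32\Bigl(\frac23\Bigr)^{m/2}\le c_\to(\bd)\le c_\LOCC(\bd)\le c_\sep(\bd)\le r(\bd)<2\Bigl(\frac23\Bigr)^{m/2}.
\]
\end{thmB}

For two parties this strengthens the theorem of Gurvits and Barnum. If $\|Y\|_2<1$, then the two
operators $\frac12(1\pm Y)$ are not merely separable: they form a measurement that can be carried out
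with one classical message (Corollary~\ref{cor:protocol}).

\subsection{The uniform measurement}
The protocol behind Theorem~B is adaptive and depends on $X$. At the other extreme, each party can
measure in an independent Haar-random basis. The bias is then
\[
\|X\|_\unif=D\,\E\,|\langle X\psi,\psi\rangle|,\qquad\psi=\psi_1\otimes\dots\otimes\psi_m,
\]
with independent uniformly distributed unit vectors $\psi_j$. Let $\xi_1,\xi_2,\dots$ be independent
exponential random variables of mean one, and put
\[
\kappa_d=\min\Bigl\{\E\Bigl|\sum_{i=1}^da_i\xi_i\Bigr|:\ a\in\R^d,\ \sum_ia_i^2=1\Bigr\}.
\]

\begin{thmC}
The best constant $c$ in $\|X\|_\unif\ge c\,\|X\|_2$ is $\kappa_{d_1}\cdots\kappa_{d_m}$. The sequence $\kappa_d$ is
nonincreasing, $\kappa_2=1/\sqrt2$, and $\kappa_d\to\ln2$. Hence
\[
\|X\|_\unif\ge(\ln2)^m\|X\|_2 ,
\]
and $(\ln2)^m$ is the best constant that is independent of the local dimensions.
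\end{thmC}

Table~\ref{tab:main} compares the three theorems with the earlier bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
quantity & earlier lower bound & this paper & status\\
\midrule
$r$, all $d_j=d\ge3$ & order $(2-1/d)^{-m/2}$ \cite{GB05} & $\frac32(2/3)^{m/2}$ & sharp within $4/3$\\
$c_\to$, two parties & $1/\sqrt{153}$ for traceless $X$ \cite{MWW} & $1$ & exact\\
$c_\to$, $m$ parties & $18^{-m/2}$ \cite{LW} & $\frac32(2/3)^{m/2}$ & sharp within $4/3$\\
uniform measurement & $18^{-m/2}$ \cite{LW} & $\kappa_{d_1}\cdots\kappa_{d_m}\ge(\ln2)^m$ & exact\\
\bottomrule
\end{tabular}
\medskip
\caption{Hilbert--Schmidt constants. The bounds in the third column hold for all local dimensions.}
\label{tab:main}
\end{table}

\subsection{What is new and what is classical}
Removing one party at a time and comparing cones with Euclidean balls is the strategy of Gurvits and
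Barnum~\cite{GB03,GB05}. The upper bound in Theorem~A is, in substance, Hildebrand's quaternion
example for qubits~\cite{Hi07}; we include its short proof. Lemma~\ref{lem:density} is a form of the
duality of quantum detection theory~\cite{Ho73,YKL}. In Section~\ref{sec:uniform}, tensorisation by
Minkowski's inequality and comparison with two-sided exponential laws are standard devices, and we
claim no priority for the scalar Lemma~\ref{lem:logconcave}. From~\cite{ANN} we take the language of Michelson
contrast, but no theorem.

To our knowledge the two estimates of Section~\ref{sec:bounds} are new, as are the lower bounds in
Theorems~A and~B and the constant in Theorem~C. For $m\ge3$ we determine the order of $r$, not its
exact value. When all parties are qubits, the lower bounds of~\cite{GB05,Hi07} are better than ours by
a bounded factor. The gain in Theorem~A concerns larger parties, and there it is exponential in~$m$.

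\subsection{Organisation}
Earlier work is discussed in Section~\ref{sec:related}, and the two duality lemmas are proved in
Section~\ref{sec:setting}. Section~\ref{sec:bounds} contains the estimates for one party and the corner
construction. Theorems~A and~B are proved in Section~\ref{sec:main} and Theorem~C in
Section~\ref{sec:uniform}. Section~\ref{sec:open} states the remaining questions.

\section{Related work}\label{sec:related}

\paragraph{Separable balls.}
After~\cite{ZHSL}, explicit neighbourhoods of the identity were found by Braunstein et al.~\cite{Br99} for
qubits, in connection with NMR experiments, and by Rungta et al.~\cite{Ru01} for larger parties. Gurvits
and Barnum solved the bipartite problem~\cite{GB02}, proved the dimension-free bound
$r\ge2^{1-m/2}$~\cite{GB03}, and improved it to~\eqref{eq:gb}. Aubrun and Szarek~\cite{AS06} showed that for
qubits~\eqref{eq:gb} is optimal up to a factor of order $\sqrt{m\log m}$, and Hildebrand~\cite{Hi07} narrowed
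the ratio of the qubit bounds to $\sqrt{34/27}$. The multipartite radius is still described as unknown
in the recent paper~\cite{ZD}.

\paragraph{Restricted measurements.}
States that are orthogonal but almost indistinguishable by local means are the basis of quantum data
hiding~\cite{DLT}. Matthews, Wehner and Winter~\cite{MWW} introduced the norms above. For two parties and
traceless $X$ they deduced $\|X\|_\sep\ge\|X\|_2$ from~\cite{GB02} and proved
$\|X\|_\unif\ge\|X\|_2/\sqrt{153}$ by a fourth-moment argument. The second bound is what turns statements in
the one-way LOCC norm into Euclidean ones, for instance in~\cite{BCY}. Lancien and Winter~\cite{LW}
extended it to $m$ parties with the constant $18^{-m/2}$. Their result applies to all products of
$4$-designs and also controls the partial traces of $X$; Theorem~C concerns only the uniform
measurement and $\|X\|_2$. For the trace norm and two parties, Lami, Palazuelos and Winter~\cite{LPW}
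showed that the largest ratio $\|X\|_1/\|X\|_\LOCC$ lies between $d$ and $2d-1$, where $d=\min\{d_1,d_2\}$.

\paragraph{Two-level reductions.}
In~\cite{ANN} a vertex principle reduces extremal problems to two-level spectra, and a transfer
principle carries $2\times2$ examples into finite von Neumann algebras. Lemma~\ref{lem:corner} is the much
simpler transfer needed here. For log-concave random variables, a reduction to the two-parameter
family of two-sided exponential laws by counting sign changes was used by Eitan~\cite{Ei} to compare the
moments of centred variables.

\section{Setting and tools}\label{sec:setting}

\subsection{Operators and measurements}
We write $\Herm(\cH)$ for the Hermitian operators on $\cH$, and $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ for
the trace, Hilbert--Schmidt and operator norms. For $X\in\Herm(\cH)$ and an operator $A$ on the first
party put
\[
X[A]=\Tr_1\bigl((A\otimes1)X\bigr).
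\]
This is an operator on the remaining parties. It is Hermitian if $A$ is, and
$\Tr((A\otimes B)X)=\Tr(B\,X[A])$.

For one party every measurement is sequential, and $\|X\|_\to=\|X\|_1$. For $m\ge2$ a sequential
measurement has the elements $M_k\otimes N^{(k)}_l$, where $(M_k)$ is a measurement of the first party and
each $(N^{(k)}_l)_l$ is a sequential measurement of the others. Therefore
\begin{equation}\label{eq:rec}
\|X\|_\to=\sup_M\sum_k\bigl\|X[M_k]\bigr\|_\to ,
\end{equation}
where $M$ runs over the measurements of the first party.

Let $v$ be a linear map from $\Herm(\C^d)$ to a finite-dimensional real Hilbert space $E$. Its
Hilbert--Schmidt norm is given by $\|v\|_2^2=\sum_\alpha\|v(B_\alpha)\|^2$, where $(B_\alpha)$ is an orthonormal
basis of $\Herm(\C^d)$. We extend $v$ to a complex-linear map from $M_d(\C)$ to the complexification of
$E$, which does not change this norm. So for every orthonormal basis $(e_i)$ of $\C^d$,
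\begin{equation}\label{eq:hs}
\|v\|_2^2=\sum_{i,j}\|v_{ij}\|^2,\qquad v_{ij}=v(e_ie_j^*).
\end{equation}
If $E=\Herm(\C^n)$, its complexification is $M_n(\C)$ with the norm $\|\cdot\|_2$, and $v_{ji}=v_{ij}^*$. Since
$X=\sum_\alpha B_\alpha\otimes X[B_\alpha]$, the map $v(A)=X[A]$ has $\|v\|_2=\|X\|_2$.

\subsection{Witnesses}
We call $W\in\Herm(\cH)$ a \emph{witness} if $\langle W\psi,\psi\rangle\ge0$ for all product vectors $\psi$; positive
operators are included. The witnesses form the dual of the closed convex cone of separable operators.

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item\label{w:a} $r(\bd)$ is the largest $t$ such that $t\|W\|_2\le\Tr W$ for all witnesses $W$.
\item\label{w:b} Every witness has $\|W\|_\to=\|W\|_\sep=\Tr W$. Consequently $c_\sep(\bd)\le r(\bd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{w:a} By the bipolar theorem, $1+Y$ is separable if and only if $\Tr W+\Tr WY\ge0$ for all witnesses
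$W$. The minimum of the left side over $\|Y\|_2\le t$ is $\Tr W-t\|W\|_2$.

\ref{w:b} If all $M_k$ are separable, then all $\Tr M_kW$ are nonnegative, so the bias is $\Tr W$. The last
claim now follows from~\ref{w:a}.
\end{proof}

\begin{remark}\label{rem:states}
The separable cone contains the ball of radius $t<\sqrt D$ about $1$ if and only if it contains the
circular cone generated by this ball. The half-angle of that cone has sine $t/\sqrt D$, so its section by
the hyperplane of trace one is the ball of radius $t/\sqrt{D(D-t^2)}$ about $1/D$. This section consists
of the operators $\rho$ of trace one with $\Tr\rho^2\le1/(D-t^2)$. Taking $t=r$ gives the statements on
normalised states in the introduction.
\end{remark}

\subsection{The dominating density}
Let $v$ be a linear map from $\Herm(\C^d)$ to a normed space. We say that a positive operator $\sigma$ on
$\C^d$ \emph{dominates} $v$ if
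\[
\|v(\psi\psi^*)\|\le\langle\sigma\psi,\psi\rangle\qquad\text{for all }\psi\in\C^d .
\]

\begin{lemma}\label{lem:density}
The map $v$ is dominated by an operator $\sigma$ with $\Tr\sigma=\sup_M\sum_k\|v(M_k)\|$, where $M$ runs over
the measurements on $\C^d$.
\end{lemma}

\begin{proof}
For $A\ge0$ let $\mu(A)$ be the supremum of $\sum_k\|v(M_k)\|$ over all finite families $M_k\ge0$ with sum
$A$. There is a constant $C$ with $\|v(B)\|\le C\Tr B$ for $B\ge0$, so $\mu$ is finite. It is positively
homogeneous and superadditive, hence concave. The identity is an interior point of the positive cone,
so $\mu$ has a supergradient $\sigma\in\Herm(\C^d)$ there:
\[
\mu(A)\le\mu(1)+\Tr\sigma(A-1)\qquad(A\ge0).
\]
The choices $A=0$ and $A=2\cdot1$ give $\Tr\sigma=\mu(1)$. Thus $\|v(A)\|\le\mu(A)\le\Tr\sigma A$ for all $A\ge0$.
In particular $\sigma$ is positive and dominates $v$.
\end{proof}

\section{Contrast bounds and the transfer principle}\label{sec:bounds}

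In this section $\sigma$ is a positive operator on $\C^d$ with eigenvalues $s_1\ge\dots\ge s_d$, and the
entries $v_{ij}$ are taken in a corresponding orthonormal eigenbasis $(e_i)$.

\subsection{Values in a Hilbert space}

\begin{proposition}\label{prop:hilbert}
Let $v$ take values in a real Hilbert space and be dominated by $\sigma\ne0$. Then
\[
\|v\|_2^2\le\frac{3-\delta(\sigma)^2}{2}\,(\Tr\sigma)^2 .
\]
For every $\sigma\ne0$ of rank at most two there is a map $v$ for which equality holds.
\end{proposition}

\begin{proof}
\emph{Averaging over phases.} Normalise $\Tr\sigma=1$ and put $u=\sum_iv_{ii}$. Let $z=\sum_iz_ie_i$, where
the $z_i$ are independent and uniform on the unit circle. Then $\langle\sigma z,z\rangle=1$, so the vector
\[
v(zz^*)=u+\sum_{i\ne j}z_i\bar z_j\,v_{ij}
\]
has norm at most $1$. The functions $1$ and $z_i\bar z_j$ $(i\ne j)$ are orthonormal. Taking the mean
square gives $\|u\|^2+\sum_{i\ne j}\|v_{ij}\|^2\le1$, and by~\eqref{eq:hs}
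\begin{equation}\label{eq:phase}
\|v\|_2^2\le1+S,\qquad S=\sum_i\|v_{ii}\|^2-\|u\|^2 .
\end{equation}

\emph{Reduction to two levels.} Domination gives $\|v_{ii}\|\le s_i$. Put $p=s_1$ and $q=1-p$. If
$p\le\frac12$, then $\delta=0$ and $S\le\sum_is_i^2\le p\le\frac12$, as required. Let $p>\frac12$, so that
$\delta=p-q$, and put $a=\|v_{11}\|\le p$. The other diagonal entries satisfy $\sum_{i\ge2}\|v_{ii}\|\le q$.
Hence $\sum_{i\ge2}\|v_{ii}\|^2\le q^2$ and $\|u\|\ge a-q$. It follows that
\[
S\le a^2+q^2\le2q^2\quad\text{if }a\le q,\qquad S\le a^2+q^2-(a-q)^2=2aq\quad\text{if }a\ge q .
\]
In both cases $S\le2pq=(1-\delta^2)/2$.

\emph{Example.} Let $\sigma=\diag(p,q,0,\dots,0)$ with $p\ge q$ and $p+q=1$. Let $\tau_1,\tau_2,\tau_3$ be the
Pauli matrices in the upper left $2\times2$ corner, and put
\[
v(A)=\bigl(\Tr(\sigma^{1/2}\tau_b\,\sigma^{1/2}A)\bigr)_{b=1,2,3}\in\R^3 .
\]
Then $v(\psi\psi^*)$ is the Bloch vector of $\sigma^{1/2}\psi$, whose length is $\langle\sigma\psi,\psi\rangle$. Moreover
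\[
\|v\|_2^2=\sum_b\|\sigma^{1/2}\tau_b\,\sigma^{1/2}\|_2^2=2pq+2pq+(p^2+q^2)=1+2pq . \qedhere
\]
\end{proof}

\begin{remark}
For $\sigma=1/d$, \eqref{eq:phase} gives the factor $1+1/d$, which improves as $d$ grows. For $\sigma$ close
to rank one, the sum $\sum_i\|v_{ii}\|^2$ can be close to $1$, but the term $\|u\|^2$ cancels it. The worst
density lies between these extremes: it has rank two and contrast zero.
\end{remark}

\subsection{Values in the trace class}
When only one party is left after the measurement, it can use the trace norm, and the factor $3/2$
disappears.

\begin{proposition}\label{prop:trace}
Let $v:\Herm(\C^d)\to\Herm(\C^n)$ be linear, and suppose that $\|v(\psi\psi^*)\|_1\le\langle\sigma\psi,\psi\rangle$ for all
$\psi$. Then $\|v\|_2\le\Tr\sigma$.
\end{proposition}

\begin{proof}
If the positive and negative parts of a Hermitian $w$ have traces $a$ and $b$, then
$\|w\|_2^2\le a^2+b^2$. Equivalently,
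\begin{equation}\label{eq:twolevel}
2\|w\|_2^2\le\|w\|_1^2+(\Tr w)^2 .
\end{equation}
Define $T\in\Herm(\C^d)$ by $\Tr TA=\Tr v(A)$, and put $t_{ij}=\Tr v_{ij}$. Then
$\sum_{i,j}|t_{ij}|^2=\|T\|_2^2$. The hypothesis gives $-\sigma\le T\le\sigma$, and so
\begin{equation}\label{eq:T}
\|\sigma\|_2^2-\|T\|_2^2=\Tr\bigl((\sigma-T)(\sigma+T)\bigr)\ge0 .
\end{equation}

\emph{Diagonal entries.} Since $\|v_{ii}\|_1\le s_i$, \eqref{eq:twolevel} gives
$\|v_{ii}\|_2^2\le\frac12s_i^2+\frac12|t_{ii}|^2$.

\emph{The $2\times2$ corners.} Let $i\ne j$. For $|z|=1$ put $w_z=z\,v_{ij}+\bar z\,v_{ji}$, a Hermitian matrix.
For $\lambda>0$ the vectors $\psi_\pm=\lambda z\,e_i\pm\lambda^{-1}e_j$ satisfy
\[
v(\psi_+\psi_+^*)-v(\psi_-\psi_-^*)=2w_z,\qquad
\langle\sigma\psi_\pm,\psi_\pm\rangle=\lambda^2s_i+\lambda^{-2}s_j .
\]
Taking the infimum over $\lambda$ we get $\|w_z\|_1\le2\sqrt{s_is_j}$. The means of $\|w_z\|_2^2$ and of
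$(\Tr w_z)^2$ over the circle are $2\|v_{ij}\|_2^2$ and $2|t_{ij}|^2$. Averaging~\eqref{eq:twolevel} for $w=w_z$
therefore gives
\[
\|v_{ij}\|_2^2\le s_is_j+\tfrac12|t_{ij}|^2 .
\]

\emph{Summation.} By~\eqref{eq:hs} and~\eqref{eq:T},
\[
\|v\|_2^2\le\sum_{i\ne j}s_is_j+\frac12\sum_is_i^2+\frac12\|T\|_2^2
=(\Tr\sigma)^2-\frac12\bigl(\|\sigma\|_2^2-\|T\|_2^2\bigr)\le(\Tr\sigma)^2 . \qedhere
\]
\end{proof}

\subsection{The corner construction}
The bounds above do not involve the dimension. The matching example lives on qubits and is carried
to larger parties as follows.

\begin{lemma}[Transfer]\label{lem:corner}
For all local dimensions, $r(d_1,\dots,d_m)\le r(2,\dots,2)$.
\end{lemma}

\begin{proof}
Choose isometries $V_j:\C^2\to\C^{d_j}$ and let $V=V_1\otimes\dots\otimes V_m$. Since $V^*$ maps product
vectors to product vectors, $VWV^*$ is a witness whenever $W$ is a witness on $m$ qubits. It has the same
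trace and the same Hilbert--Schmidt norm as $W$. Now apply Lemma~\ref{lem:witness}\ref{w:a}.
\end{proof}

\begin{lemma}[cf.\ Hildebrand \cite{Hi07}]\label{lem:quaternion}
For $m$ qubits, $r<2(2/3)^{m/2}$.
\end{lemma}

\begin{proof}
Let $h_1,h_2,h_3$ be the imaginary quaternion units. For each word $b\in\{1,2,3\}^m$ the product
$h_{b_1}\cdots h_{b_m}$ equals, up to sign, one of $1,h_1,h_2,h_3$. One of these four elements, say $h$, occurs
for $N\ge3^m/4$ words. Put
\[
W=1+\sum_b\re(\bar h\,h_{b_1}\cdots h_{b_m})\;\tau_{b_1}\otimes\dots\otimes\tau_{b_m}.
\]
Exactly $N$ coefficients in the sum are $\pm1$, and the others vanish. Hence $\Tr W=2^m$ and
$\|W\|_2^2=2^m(1+N)$. Let $\psi=\psi_1\otimes\dots\otimes\psi_m$ with unit vectors $\psi_j$. The quaternions
$x_j=\sum_{c=1}^3\langle\tau_c\psi_j,\psi_j\rangle h_c$ have modulus one, so
\[
\langle W\psi,\psi\rangle=1+\re(\bar h\,x_1\cdots x_m)\ge0 .
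\]
Thus $W$ is a witness, and $r^2\le2^m/(1+N)<4(2/3)^m$ by Lemma~\ref{lem:witness}\ref{w:a}.
\end{proof}

\section{Sequential measurements and the ball}\label{sec:main}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Let $X\in\Herm(\cH)$ and $v(A)=X[A]$, so that $\|v\|_2=\|X\|_2$.

\emph{Two parties.} Give the target of $v$ the trace norm. By~\eqref{eq:rec} and Lemma~\ref{lem:density}, $v$
is dominated by some $\sigma$ with $\Tr\sigma=\|X\|_\to$. Proposition~\ref{prop:trace} gives
$\|X\|_2\le\|X\|_\to$. Equality holds when $X$ is the projection onto a product vector.

\emph{Induction.} Let $m\ge3$, and give the target of $v$ the Hilbert--Schmidt norm.
Lemma~\ref{lem:density} and Proposition~\ref{prop:hilbert} give
\[
\sup_M\sum_k\bigl\|X[M_k]\bigr\|_2\ge\sqrt{2/3}\;\|X\|_2 ;
\]
if the dominating operator is $0$, then $X=0$ and this is trivial. By~\eqref{eq:rec} and the bound for
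$m-1$ parties,
\[
\|X\|_\to\ge\Bigl(\frac23\Bigr)^{(m-3)/2}\sup_M\sum_k\bigl\|X[M_k]\bigr\|_2
\ge\Bigl(\frac23\Bigr)^{(m-2)/2}\|X\|_2 .
\]

\emph{The chain of constants.} We have shown that $c_\to\ge\frac32(2/3)^{m/2}$. The next two inequalities
follow from the inclusions between the classes of measurements, $c_\sep\le r$ is
Lemma~\ref{lem:witness}\ref{w:b}, and the upper bound for $r$ follows from Lemmas~\ref{lem:corner}
and~\ref{lem:quaternion}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The two-sided estimate is contained in Theorem~B. It remains to compare $r(\bd)$ with
$r'=r(d_2,\dots,d_m)$. Let $W$ be a witness on $\cH$ and let $\sigma$ be its marginal on the first party. For
every $\psi\in\C^{d_1}$ the operator $W[\psi\psi^*]$ is a witness on the other parties, with trace
$\langle\sigma\psi,\psi\rangle$. By Lemma~\ref{lem:witness}\ref{w:a}, $\sigma$ dominates the map $A\mapsto r'\,W[A]$ in the
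Hilbert--Schmidt norm. Proposition~\ref{prop:hilbert} gives $r'\|W\|_2\le\sqrt{3/2}\,\Tr W$. Hence
$r(\bd)\ge\sqrt{2/3}\;r'$, again by Lemma~\ref{lem:witness}\ref{w:a}. For equal dimensions the sequence
$(3/2)^{m/2}r$ is therefore nondecreasing, and it lies in $[\frac32,2)$.
\end{proof}

\subsection{Protocols and contrast thresholds}

\begin{corollary}\label{cor:protocol}
Let $Y\in\Herm(\cH)$ and $\|Y\|_2<(2/3)^{(m-2)/2}$. There are a sequential measurement $(M_k)$ and numbers
$\varepsilon_k\in[-1,1]$ with $Y=\sum_k\varepsilon_kM_k$. So the measurement $\frac12(1\pm Y)$ is realised by
performing $(M_k)$ and answering $\pm$ with probability $\frac12(1\pm\varepsilon_k)$.
\end{corollary}

\begin{proof}
Let $K$ be the set of all such sums. It is convex, because the first party can choose at random
between two protocols. Its support function is $\|\cdot\|_\to$. By Theorem~B the closure of $K$ contains the
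ball of radius $(2/3)^{(m-2)/2}$. A convex set in a finite-dimensional space contains the interior of its
closure.
\end{proof}

\begin{corollary}\label{cor:contrast}
\begin{enumerate}
\item\label{c:a} Every state on $\cH$ of Michelson contrast at most $(2/3)^{(m-2)/2}D^{-1/2}$ is separable.
\item\label{c:b} For two parties of dimension $d$, the maxima over $X\ne0$ of $\|X\|_1/\|X\|_\to$ and of
$\|X\|_1/\|X\|_\LOCC$ are both equal to $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{c:a} A state is a positive multiple of $1+Y$, where $\|Y\|_\infty$ is its contrast, and
$\|Y\|_2\le\sqrt D\,\|Y\|_\infty$. Apply Theorem~A.

\ref{c:b} By Theorem~B, $\|X\|_1\le d\,\|X\|_2\le d\,\|X\|_\to$. The flip $F(\psi\otimes\chi)=\chi\otimes\psi$ is a
witness with $\|F\|_1=d^2$ and $\Tr F=d$, so it gives equality by Lemma~\ref{lem:witness}\ref{w:b}.
\end{proof}

Part~\ref{c:b} identifies the data hiding ratio of~\cite{LPW} for equal dimensions. We record it as an
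illustration of Theorem~B and make no claim of priority for it.

\section{The uniform measurement}\label{sec:uniform}

\subsection{A moment inequality}
We use two consequences of Pr\'ekopa's theorem~\cite{Pr73}. A sum of independent random variables with
log-concave densities has a log-concave density. If a density $f$ is log-concave, then so are its
distribution function $F$ and $1-F$. We write $\sd$ for the standard deviation.

\begin{lemma}\label{lem:logconcave}
If $Y$ has a log-concave density, then $\E|Y|\ge\ln2\cdot\sd(Y)$.
\end{lemma}

\begin{proof}
\emph{Quantile functions.} Let $Q=F^{-1}$ on $(0,1)$ and $\phi=Q'=1/f(Q)$. The ratio $f/F$ is
nonincreasing and $f/(1-F)$ is nondecreasing. Hence
\begin{equation}\label{eq:mono}
s\,\phi(s)\text{ is nondecreasing}\qquad\text{and}\qquad(1-s)\,\phi(s)\text{ is nonincreasing.}
\end{equation}
Put $\ell(s)=\min\{s,1-s\}$. A median minimises the mean absolute deviation, so
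\[
\E|Y|\ge\E\bigl|Y-Q(\tfrac12)\bigr|=\int_0^1\ell\phi .
\]
The function $Z=(Q-\E Y)/\sd(Y)$ is increasing, with $\int_0^1Z=0$ and $\int_0^1Z^2=1$. Put
$G(s)=\int_s^1Z=-\int_0^sZ$. Then $G$ is concave, $G(0)=G(1)=0$, and
$G(\frac12)\le\frac12\int_0^1|Z|\le\frac12$. Let $R$ be a continuously differentiable quantile function of a
random variable $Y'$ with finite variance. Fubini's theorem on the two halves of $(0,1)$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\int_0^1GR'=\int_0^1Z\,\bigl(R-R(\tfrac12)\bigr)=\int_0^1ZR\le\sd(Y'),
\end{equation}
with equality for $R=Q$. It is therefore enough to show that $\int_0^1k\phi\le0$, where $k=\ln2\cdot G-\ell$.

\emph{Reduction to two parameters.} By concavity, $G/\ell$ is nonincreasing on $(0,\frac12]$ and
nondecreasing on $[\frac12,1)$. Also $k(\frac12)<0$. So there are $0\le s_1<\frac12<s_2\le1$ such that $k\le0$
on $I=(s_1,s_2)$ and $k\ge0$ on $(0,1)\setminus I$. Put
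\[
\alpha=\inf_Is\,\phi(s),\qquad\beta=\inf_I(1-s)\,\phi(s),\qquad
\phi_*(s)=\max\Bigl\{\frac\alpha s,\frac\beta{1-s}\Bigr\}.
\]
Then $\phi\ge\phi_*$ on $I$, and $\phi\le\phi_*$ off $I$ by~\eqref{eq:mono}. Hence $\int_0^1k\phi\le\int_0^1k\phi_*$, and
we may assume that $\alpha+\beta>0$. The function $\phi_*$ is the derivative of the quantile function of
$\beta\xi_1-\alpha\xi_2$, so $\int_0^1G\phi_*\le(\alpha^2+\beta^2)^{1/2}$ by~\eqref{eq:cs}. It remains to prove
\[
\int_0^1\ell\phi_*\ge\ln2\cdot(\alpha^2+\beta^2)^{1/2}.
\]

\emph{The two-sided exponential law.} By symmetry and homogeneity we may take $\beta=1$ and
$\alpha=t\in[0,1]$. The two branches of $\phi_*$ meet at $s_0=t/(1+t)\le\frac12$, and
\[
\int_0^1\ell\phi_*=ts_0+\int_{s_0}^{1/2}\frac{s\,ds}{1-s}+\frac12=\ln2+t-\ln(1+t).
\]
This agrees with $\ln2\cdot\sqrt{1+t^2}$ at $t=0$, and its derivative is at least as large:
\[
\frac t{1+t}\ge\frac1{\sqrt2}\,\frac t{\sqrt{1+t^2}}\ge\ln2\cdot\frac t{\sqrt{1+t^2}} . \qedhere
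\]
\end{proof}

\subsection{Proof of Theorem C}
Let $g_j$ be independent standard complex Gaussian vectors in $\C^{d_j}$, so that $\E\|g_j\|^2=d_j$. The
direction of $g_j$ is uniform and independent of its length. Therefore
\[
\|X\|_\unif=\E\,|\langle Xg,g\rangle|,\qquad g=g_1\otimes\dots\otimes g_m .
\]

\emph{One party.} If $X$ has the eigenvalues $a_1,\dots,a_d$, then $\langle Xg,g\rangle$ is distributed as
$\sum_ia_i\xi_i$. So the best constant is $\kappa_d$, and it is attained.

\emph{Tensorisation.} Write $X=\sum_\alpha B_\alpha\otimes X_\alpha$, with an orthonormal basis $(B_\alpha)$ of
$\Herm(\C^{d_1})$, and let $g'=g_2\otimes\dots\otimes g_m$. For fixed $g'$, apply the inequality for one party
to $\sum_\alpha\langle X_\alpha g',g'\rangle B_\alpha$. Minkowski's inequality then gives
\[
\|X\|_\unif\ge\kappa_{d_1}\,\E\Bigl(\sum_\alpha\langle X_\alpha g',g'\rangle^2\Bigr)^{1/2}
\ge\kappa_{d_1}\Bigl(\sum_\alpha\|X_\alpha\|_\unif^2\Bigr)^{1/2}.
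\]
Since $\sum_\alpha\|X_\alpha\|_2^2=\|X\|_2^2$, induction yields $\|X\|_\unif\ge\kappa_{d_1}\cdots\kappa_{d_m}\|X\|_2$. Both
norms are multiplicative on tensor products, so a product of minimisers gives equality.

\emph{The constants $\kappa_d$.} Appending a zero coefficient shows that $\kappa_{d+1}\le\kappa_d$. For $t\ge0$,
\[
\E|\xi_1-t\xi_2|=\frac{1+t^2}{1+t}\ge\frac1{\sqrt2}\sqrt{1+t^2},
\]
with equality at $t=1$, while coefficients of the same sign give a ratio of at least $1$. Hence
$\kappa_2=1/\sqrt2$. For a unit vector $a$ the sum $\sum_ia_i\xi_i$ has a log-concave density and variance $1$,
so $\kappa_d\ge\ln2$ by Lemma~\ref{lem:logconcave}. Finally, take the two-level vector
\[
a=\Bigl(1,-\frac{\ln2}{d-1},\dots,-\frac{\ln2}{d-1}\Bigr).
\]
As $d\to\infty$ its norm tends to $1$, and $\sum_ia_i\xi_i\to\xi_1-\ln2$ in mean square. Since
$\E|\xi_1-\ln2|=\ln2$, we conclude that $\kappa_d\to\ln2$. \qed

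\section{Conclusions and open problems}\label{sec:open}

In the Hilbert--Schmidt norm, a party of any dimension costs no more than a qubit can cost. The
reason is that the loss is controlled by the contrast of one density and is largest in a $2\times2$
corner. This fixes the rate $\sqrt{2/3}$ per party for the separable ball, and the same rate holds for
sequential, LOCC and separable measurements. The uniform measurement, which uses neither
communication nor knowledge of $X$, has the dimension-free rate $\ln2$. The following questions are
not answered here.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Exact transfer.} Theorem~A shows that the two sides in Lemma~\ref{lem:corner} differ by a factor
of less than $4/3$. Are they always equal?
\item \emph{The contrast threshold.} For an even number $m$ of parties of dimension $d$, the largest
contrast that forces separability is at least $(2/3)^{(m-2)/2}d^{-m/2}$ by Corollary~\ref{cor:contrast}. It
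is at most $d^{-m/2}$, as the witness $F^{\otimes m/2}$ shows. What is its exponential rate for $d\ge3$?
\item \emph{Measurements without communication.} If the local measurements may depend on $X$ but not on
each other's outcomes, the best dimension-free rate lies between $\ln2$ and $\sqrt{2/3}$, by Theorems~C
and~B. What is its value?
\end{enumerate}

\end{document}
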